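# The logic of games with resource modalities is not axiomatizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the propositional formulas of linear logic that are valid in game semantics. When $!A$ consists of independent copies of $A$, validity is $\Sigma^1_2$-complete, already without additives and already for formulas of tensorial logic. With Blass's original exponential it is $\Sigma^1_1$-hard. So neither semantics has a sound and complete effective proof system, even with an $\omega$-rule. The same construction answers three open problems of Japaridze: the cirquent calculus CL15 is undecidable, and the logics of parallel recurrence and of countable branching recurrence are not recursively enumerable.

## 1. Introduction

Melliès and Tabareau [13] argue that game semantics is more primitive than linear logic, and propose tensorial logic as an account of games and their resource modalities. Their starting point is Blass's model [3]. There a formula denotes a game between Proponent (P) and Opponent (O), and $!A$ consists of countably many copies of $A$, between which only O may switch. A formula is *valid* if P has a winning strategy whatever games are substituted for its variables.

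If games come first, the basic question is which laws they obey. Is there a proof system whose theorems are exactly the valid formulas? We prove that there is none.

There are two standard versions of $!$ (see [4, Note 5]). In the *repetitive* version, which is the one described in [13], the copies are independent. In Blass's *consistent* version, P must answer identical positions identically.

### Previous results

Blass [3] proved that affine logic is sound for his semantics and complete for the additive fragment. He also identified the valid multiplicative formulas as the instances of binary tautologies. These descriptions do not cover exponentials. Later full completeness theorems, such as [1, 12], change the games or restrict the strategies to fit a given logic.

The problem of axiomatizing the games themselves was pursued in Japaridze's computability logic [6]. Its parallel, countable branching and uncountable branching recurrences are three exponentials that validate different formulas [7]. The strongest positive result for them is that the calculus CL15 axiomatizes the multiplicatives together with uncountable branching recurrence [9]. For the other two recurrences, CL15 is sound but incomplete [16, 17]. Japaridze asked whether CL15 is decidable, and whether the other two logics are at least recursively enumerable [9, Part I, Open Problems 6.2, 6.5, 6.6]. A tentative approach to the decidability of CL15 appears in [15].

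To my knowledge, none of these game logics was known to be undecidable. The undecidability proof for linear logic [11] does not apply, because games validate weakening. In fact affine logic is decidable [10], and so is multiplicative exponential linear logic, by the recent theorem of Bizière, Leroux and Sutre [2].

### New results

Hardness refers to computable many-one reductions. An *ME formula* is a formula without additives or constants.

**Theorem 1.** With the repetitive exponential, validity of propositional formulas is $\Sigma^1_2$-complete. It is already $\Sigma^1_2$-hard for ME formulas of linear logic, and for formulas of tensorial logic built from variables, $\otimes$, $\neg$ and $!$.

**Theorem 2.** With Blass's consistent exponential, validity of propositional formulas is in $\Sigma^1_2$ and is $\Sigma^1_1$-hard, already for ME formulas.

**Theorem 3.** Consider computability logic with negation, parallel conjunction and disjunction, and one recurrence with its dual.

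* **(a)** With uncountable branching recurrence, uniform validity is undecidable. Hence CL15 is undecidable.
* **(b)** With parallel recurrence, uniform validity is $\Pi^1_1$-complete.
* **(c)** With countable branching recurrence, uniform validity is $\Pi^0_2$-hard, and so is not recursively enumerable.

The lower bounds in (b) and (c) also hold for multiform validity.

The theorems of an effective calculus with well-founded, countably branching proofs form a $\Pi^1_1$ set. Theorems 1 and 2 therefore exclude every such calculus. The gap between proofs and winning strategies cannot be closed by adding rules to linear or tensorial logic.

Sections 2 and 3 reduce validity to the existence of a suitable pairing of literals. The main new construction is in Section 4. It forces such a pairing to simulate an error-free queue, despite weakening.

## 2. Games and uniformity

A *game* is a nonempty tree of finite sequences of moves, called positions, with no maximal position. It specifies whose turn it is at each position and who wins each infinite play. In an *atomic* game the players alternately choose elements of a nonempty set $U$, with a designated player starting. P wins the plays in an arbitrary set $W\subseteq U^\omega$. Variables range over atomic games.

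The operations are as follows.

* $A^\perp$ exchanges the roles of the players.
* In $A\,\&\,B$, O chooses which game is played. In the *shift* ${\uparrow}A$, O makes a dummy move and then $A$ is played. The constants $1$ and $\top$ denote an atomic game with $|U|=1$ that P always wins.
* $A\otimes B$ interleaves its two components. It is P's turn if it is his turn in some component. The player whose turn it is moves in a component where it is his turn. P wins if he wins every component whose play is infinite.
* The repetitive $!A$ is defined like the tensor, with countably many copies of ${\uparrow}A$ as components. The dummy move *opens* a copy.
* The consistent $!A$ adds one rule. If P must move in a copy, at a position where he has already moved in another copy, he must make the same move.

These are Blass's operations up to the placement of dummy moves. We open each copy with one, and insert none to make compound games alternate.

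The connectives $\oplus,\downarrow,\bot,0,⅋,?$ are the duals, and negation is pushed to the variables. We write $A\multimap B$ for $A^\perp ⅋ B$. A sequent $A_1,\dots,A_n\vdash B$ stands for $A_1^\perp ⅋\cdots ⅋ A_n^\perp ⅋ B$. Tensorial negation is $\neg A={\uparrow}(A^\perp)$.

Every game denoted by a formula has the following property.

> $(*)$ A player who makes all the moves from some point on loses.

This is proved by induction, and only $\otimes$ and $!$ need comment. If O eventually makes all the moves, he loses every infinite component. If P does, he is confined to the finitely many components where it is his turn. One of these is then infinite, and he loses it.

The *unfolding* of a formula is its syntax tree, with each $!A$ or $?A$ given countably many children ${\uparrow}A$ or ${\downarrow}A$. It has finite height. A play induces a finite or infinite local play at every node.

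Fix the starting player of each variable, and give every variable the move set $\omega$. A strategy for P is *uniform* if it wins for every choice of the winning sets $W_v$ of the variables $v$. The diagonalization in the next proof follows Blass's method.

**Lemma 4.** For either exponential, a formula is valid if and only if it has a uniform strategy for every choice of starting players. Consequently validity is $\Sigma^1_2$.

*Proof.* P can play a real game by running a strategy $\sigma$ in an imagined game with different atomic move sets. For each variable he uses a map $\mathrm{dec}$ from imagined to real moves, and maps $\mathrm{enc}_n$ with $\mathrm{dec}\circ\mathrm{enc}_n=\mathrm{id}$. He encodes O's $n$th move at a leaf by $\mathrm{enc}_n$, decodes the atomic moves of $\sigma$, and leaves all other moves unchanged.

This respects the consistency rules. Under a $?$, equal imagined positions decode to equal real positions, so O's real moves agree, and so do their encodings. Under a $!$, equal real positions come from equal imagined positions, by induction on their length and the consistency of $\sigma$. So P's real moves agree.

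Suppose $\sigma$ is uniform and the real move sets are arbitrary. Build the maps during the play, with $\mathrm{enc}_n$ independent of $n$. A move that O plays for the first time is encoded by an unused number. A number played by $\sigma$ that has no decoding yet is decoded as a fixed real move. Since $\sigma$ wins for the preimages of the real winning sets, P wins the real play.

Conversely, suppose that some choice of starting players has no uniform strategy. Give each variable the move set $\omega\times\{0,1\}$, and list P's strategies in the resulting game as $(\sigma_\xi)_{\xi<2^{\aleph_0}}$. An infinite atomic play *carries* two elements of $2^\omega$, namely its bits at even positions and its bits at odd positions. We define winning sets by transfinite recursion, deciding countably many atomic plays at each stage.

At stage $\xi$, choose $\gamma\in2^\omega$ carried by no play decided so far. Translate $\sigma_\xi$ to the move set $\omega$, using $\mathrm{enc}_n(m)=(m,\gamma(n))$ and the first projection. The translated strategy is not uniform, so it loses some play for some sets $W'_v$. In the corresponding imagined play, every infinite play at a variable leaf carries $\gamma$, and so is undecided. Put it in $W_v$ exactly when its projection is in $W'_v$. Then $\sigma_\xi$ loses. After all stages, no strategy wins.

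Finally, $\sigma$ is uniform exactly when the following holds. For every play following $\sigma$, and every labelling by winners of the nodes with infinite play, the root is labelled P whenever:

* the labelling obeys the winning rules of the connectives and constants, and
* two leaves with the same variable and the same play have the same label exactly when they have the same sign.

This is a $\Pi^1_1$ condition on $\sigma$ and the formula. ∎

## 3. Linkings

Let $F$ be an ME formula, possibly with shifts. Read its unfolding as an infinitary Boolean formula. The nodes $\otimes$ and $!$ are conjunctions, $⅋$ and $?$ are disjunctions, and shifts are identities. Each leaf is a separate Boolean variable.

A *linking* is a set of disjoint pairs of leaves, each pair carrying dual literals. It is *tautological* if the root is true under every assignment in which no two linked leaves are both false. The next result extends Blass's theorem on binary tautologies.

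**Proposition 5.**

* **(a)** If $F$ has a tautological linking, it is valid for the repetitive exponential.
* **(b)** If $F$ is valid for the repetitive exponential, it has a tautological linking. The same holds for the consistent exponential, provided no $?$ in $F$ lies in the scope of another $?$.

*Proof of (a).* Call a node *pending* if it is an unplayed $\downarrow$, or a linked leaf whose play is a proper prefix of its partner's play. The *task* of such a node is to play the dummy move, or to copy the partner's next move. A task is *available* when its node is pending and this move is legal.

Number the tasks. At each turn, P executes an available task that minimizes its number plus the number of its previous executions. A task that is available at infinitely many turns is then executed infinitely often. Since P only copies, the plays at two linked leaves are always comparable in the prefix order.

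Suppose this strategy fails. We then have an infinite play lost by P, or a position where it is P's turn and no task is available. Call a node *bad* if its play is infinite and lost by P, or finite with P to move. Call it *critical* if it and all its ancestors are bad. The root is critical, and:

* a bad $\otimes$ or $!$ node has a bad child;
* all children of a bad $⅋$ or $?$ node are bad;
* a bad shift has a bad child or is an unplayed $\downarrow$.

For the second point, suppose the node is infinite and has a finite child with O to move. Then O eventually makes all the moves at the node, and P wins it by $(*)$. The other cases follow directly from the definitions.

*No critical node is pending.* Otherwise take such a node $\mu$ with no pending proper ancestor. All shifts above $\mu$ have been played. If the whole play is finite, it is P's turn at $\mu$ and at all its ancestors, so the task of $\mu$ is available. If the play is infinite, let $\nu$ be the lowest ancestor of $\mu$ with infinite play. Eventually it is always P's turn at the nodes below $\nu$ on the path to $\mu$. By $(*)$, P moves at $\nu$ infinitely often, and at all sufficiently late such turns the task of $\mu$ is available. It is therefore executed infinitely often, although the play at $\mu$ is finite. Both cases are contradictory.

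Now make exactly the critical leaves false. Every critical node is then false, including the root. Hence two linked leaves are critical. Neither is pending, so their plays are equal. But exactly one of two dual leaves with the same play is bad. This contradiction proves (a).

*Proof of (b).* Take a uniform strategy, by Lemma 4. O plays against it as follows.

* At a $\otimes$ or $!$ node, he selects children according to a fixed sequence that lists every child infinitely often.
* At a $⅋$ or $?$ node, he selects the first child where it is his turn.
* At a leaf, he plays a code for its address.

For the consistent exponential, modify the last clause for leaves inside a copy under a $?$ node. There O plays a code for that $?$ node, the address of the leaf within the copy, and the current position of the copy. His move in a copy is then a function of its position, so it is legal. Call such a copy *redundant* if a copy with smaller index under the same node ends up with the same play. For the repetitive exponential, no copy is redundant.

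Outside redundant copies, distinct leaves with the same literal cannot have the same infinite play, because O's moves distinguish them. We therefore obtain a linking by pairing those leaves outside redundant copies that have dual literals and the same infinite play.

Suppose an assignment makes the root false, with no two linked leaves both false. Choose the sets $W_v$ so that P loses every false leaf with infinite play outside redundant copies. These demands could conflict only at a linked pair, so they do not conflict.

We show by induction on height that P loses every false node with infinite play outside redundant copies. Shifts are immediate. At a conjunction, either O moves only finitely often and $(*)$ applies, or every child is infinite and a false child is lost. At a disjunction, all infinite nonredundant children are lost, and each redundant child has the same play as a nonredundant one. So P loses at the root, contradicting uniformity. ∎

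For the consistent exponential we need one case of (a). In $!?o$, let $(n,m)$ denote the leaf in outer copy $n$ and inner copy $m$.

**Proposition 6.** Let $F=H ⅋\, !?o$, where $H$ is an ME formula without $!$. Suppose $F$ has a tautological linking whose linked leaves in $!?o$ are exactly the leaves $(n,2n)$. Then $F$ is valid for the consistent exponential.

*Proof.* Let $\ell_n$ be the partner of $(n,2n)$. Fix $e:\omega\to\omega$ taking every value infinitely often. P keeps his tasks in $H$, where consistency restricts only O. He replaces the tasks in $!?o$ by a single task, available at all his turns.

At any turn of P there is a unique outer copy in which it is his turn. Let $\pi$ be its position, let $k$ be the number of P's moves in $\pi$, and let $n=e(k)$. The new task follows the first applicable rule.

1. If P has already moved at $\pi$ in some outer copy, repeat that move.
2. If inner copy $2n$ is unopened in $\pi$, open it.
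3. If the atomic play of inner copy $2n$ in $\pi$ is a proper prefix of the current play at $\ell_n$, copy the next move.
4. Open a new inner copy with odd index.

This strategy is consistent. Each move of P at $(n,2n)$ was first chosen by rule 3, so it copies a move at $\ell_n$. Linked plays therefore remain comparable.

Suppose P loses. As before, $H$ and $!?o$ are critical, and no critical node of $H$ is pending. Some outer copy is critical; let $n$ be any such copy. Its play is infinite, since otherwise the new task would move there. By $(*)$, P moves there infinitely often.

The move following P's first $k$ moves in this copy was first chosen at a time at least $k$, and $e(k)=n$ for infinitely many $k$. By rule 2, inner copy $2n$ is opened, so $(n,2n)$ is critical. By rule 3, it is not pending at the end of the play.

Make all critical leaves and all unlinked leaves false, and the others true. Both $H$ and $!?o$ are false. So two linked leaves are critical, and neither is pending. This is the same contradiction as before. ∎

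## 4. Simulating a queue

### 4.1 Machines

A *machine* has finitely many states, including an initial state $q_0$ and some accepting states. It also has a finite alphabet and finitely many *bags*, one of which is called $r$. A *label* is a finite set of natural numbers, which we call *vertices*.

A configuration consists of a state, a multiset of labels in each bag, and a first-in first-out queue. Each cell of the queue holds a letter and a label. The bags and queue start empty. There are finitely many instructions $t=(q,\mathrm{op},q')$, with the operations below. The last two columns will be used in the encoding.

| Operation | Effect | $\mathrm{In}(t)$ | $\mathrm{Out}(t)$ |
|---|---|---|---|
| push $\lambda$ | Move a label from $r$ to the back of the queue, with letter $\lambda$ | $r,\ b$ | $c_\lambda$ |
| pop $\lambda$ | Remove the front cell, which must have letter $\lambda$, and put its label in $r$ | $c_\lambda$ | $r$ |
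| move$(I,J)$ | Remove one label from each bag in $I$, and put their union in each bag in $J$ | $I$ | $J$ |
| new | Put $\{n\}$ in $r$, where $n$ is the number of earlier *new* steps | $x ⅋ z$ | $r$ |
| emit | Remove a label from $r$ and emit it | $r$ | $y$ |

A step is *accepting* if its target state is accepting.

Machines simulate nondeterministic Turing machines in the standard way. The queue holds an initial segment of the tape, with the head and the last square flagged in the letters. A pass through the queue pops each cell and pushes it back with an updated letter. It performs one step and appends a blank square. For left moves, the machine guesses the next letter and blocks if the guess is wrong. Acceptance is signalled after a completed pass. If appended squares get their labels from move$(\emptyset,\{r\})$, no *new* instruction is needed.

If they get their labels from *new* instead, square $n$ permanently carries $\{n\}$. The Turing machine can then emit any finite set by marking its squares. The simulator uses two more bags $r',r''$ and begins with move$(\emptyset,\{r'\})$. Between popping and pushing each marked cell, it executes move$(\{r\},\{r,r''\})$ and move$(\{r',r''\},\{r'\})$. At the end of the pass it executes move$(\{r'\},\{r\})$ and *emit*.

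Infinite runs of the simulator correspond to infinite computations, and the run is computable from the computation.

### 4.2 The formulas

We use the states and bags as propositional variables, together with the other variables displayed here. Put $h(t)=2$ if $t$ is a pop, and $h(t)=1$ otherwise. For each instruction $t=(q,\mathrm{op},q')$ and each $h\in\{1,2\}$, we have the following *rules*. The lists $\mathrm{In}(t)$ and $\mathrm{Out}(t)$ are read as tensor factors, and omitted if empty.

$$
\begin{array}{ll}
(\mathsf A_t)& q\multimap g_t\otimes u_t\quad[\,\otimes\, w_1\text{ if }t\text{ is a push}\,]\quad[\,\otimes\, w_2\text{ if }t\text{ is a pop}\,]\\
(\mathsf B_t)& u_t\otimes \mathrm{In}(t)\multimap a\otimes \mathrm{Out}(t)\\
(\mathsf C_t)& g_t\otimes(a ⅋ s_{h(t)})\multimap q'\quad[\,\otimes\, o\text{ if }q'\text{ is accepting}\,]\\
(\mathsf G)& p\multimap (p\otimes b) ⅋ (d_1\otimes d_2\otimes y)\\
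(\mathsf R_h)& w_h\otimes d_h\multimap s_h\\
(\mathsf S_h)& (s_h ⅋ s_h)\multimap s_h\otimes s_h
\end{array}
$$

For a machine $M$, let $\Gamma_M$ consist of $q_0$, $p$, and $!\rho$ for every rule $\rho$. We use three sequents:

$$
\begin{array}{ll}
\mathrm{Halt}(M):&\Gamma_M\vdash o,\\
\mathrm{Rec}(M):&\Gamma_M\vdash\ !?o,\\
\mathrm{Cov}(M):&\Gamma_M\vdash(!z\multimap\, !o)\otimes\big((s_1\otimes s_2\otimes\, !?x)\multimap\, ?y\big).
\end{array}
$$

The idea is as follows. Rule $\mathsf A$ issues a command, $\mathsf B$ executes it, and $\mathsf C$ waits for the acknowledgement $a$. Copies of $\mathsf G$ form a clock that stamps the queue cells and may fail at any tick. A cell with stamp $j$ is lost if the clock fails at one of the ticks $1,\dots,j$.

P must cover each of these $j$ possibilities with a separate copy of $\mathsf R$, which supplies a substitute acknowledgement. By the $i$th pop he has received only $i$ permissions $w_2$ to do so. Hence the $i$th cell popped has stamp at most $i$, and this forces first-in first-out order.

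### 4.3 Networks

A *network* consists of the following data.

* A set of *gates*, of any cardinality, each a copy of a rule. The variable occurrences in a gate's premise are its *inputs*. Those in its conclusion are its *outputs*.
* Additional outputs, called *sources*: one $q_0$, one $p$, and possibly some of types $x,z,s_1,s_2$.
* Additional inputs, called *sinks*, of types $o$ and $y$.
* *Wires*, forming a partial matching between outputs and inputs of the same type.

A *valuation* assigns truth values to all inputs and outputs, subject to three conditions. The sources $q_0$ and $p$ are true. Every gate is a true Boolean implication. Every input wired to a true output is true.

A linking of one of our sequents is exactly a wiring of its countably many gates, sources and sinks. Inputs are the positive leaves. Outputs are the negative leaves, with truth values reversed. Thus:

> A linking is tautological if and only if every valuation makes the right-hand side true.

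The *clock* of a network is the maximal chain $\mathsf G_1,\mathsf G_2,\dots$ obtained by following $p$ wires from the source $p$. The *spine* is the maximal chain $\mathsf A_1,\mathsf C_1,\mathsf A_2,\mathsf C_2,\dots$ obtained by following state wires and $g$ wires from the source $q_0$. Neither chain repeats a gate, because wires form a matching.

The gates $\mathsf A_n$ and $\mathsf C_n$ belong to the same instruction $t_n$. Let $\mathsf B_n$ be the gate, if any, wired to the $u$ output of $\mathsf A_n$. It also belongs to $t_n$.

For a set $X$ of sources and $k\in\{1,2,\dots,\infty\}$, we generate a valuation $V(X,k)$ in rounds. Initially only the sources $q_0$, $p$ and those in $X$ are true. An input wired to a true output becomes true. A gate whose premise has become true *fires* and makes its outputs true, with one exception. A $\mathsf G$ gate makes only its outputs $p,b$ true, unless it is $\mathsf G_k$, which makes only $d_1,d_2,y$ true.

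Premises are finite and monotone, so after $\omega$ rounds we have a valuation. Induction on the rounds shows the following.

* The $\mathsf G$ gates that fire are exactly the clock gates $\mathsf G_j$ with $j\le k$.
* The only $\mathsf A$, $\mathsf B$ and $\mathsf C$ gates that can fire are the $\mathsf A_n,\mathsf B_n,\mathsf C_n$.
* Spine gates fire in order, and $\mathsf B_n$ can fire only after $\mathsf A_n$.

Write $V_k=V(Z,k)$, where $Z$ is the set of all $z$ sources.

We say that the $\mathsf B_n$ are *wired according to a run* if every input of bag type or of type $c_\lambda$ is wired to the output that produced the label removed at that step. Each bag, cell or emission output of $\mathsf B_n$ then carries a label of the run.

**Lemma 7 (networks give runs).** Suppose $\mathsf C_N$ fires in $V_k$ for every $k\le\infty$. Then $t_1,\dots,t_N$ are the instructions of a run, and $\mathsf B_1,\dots,\mathsf B_N$ are wired according to it. If this holds for every $N$, we obtain an infinite run.

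*Proof.* In $V_\infty$ no $d_h$ is true, and therefore no $s_h$ is true. So each $\mathsf C_n$ with $n\le N$ needs a true $a$ input. Before $\mathsf C_n$ fires, the only $\mathsf B$ gates that can have fired are $\mathsf B_1,\dots,\mathsf B_n$. By induction on $n$, the $a$ outputs of the first $n-1$ of them are already wired to $\mathsf C_1,\dots,\mathsf C_{n-1}$. Hence the $a$ input of $\mathsf C_n$ is wired to $\mathsf B_n$, and $\mathsf B_n$ fires before $\mathsf C_n$.

It follows that each bag or cell input of $\mathsf B_n$ is wired to some $\mathsf B_m$ with $m<n$, and each $b$ input is wired to a clock gate. Each output is used at most once, so the bag operations are legal. It remains to check the order of the queue.

Give a push the *stamp* $j$ if its $b$ input is wired to $\mathsf G_j$. Give a pop the stamp of the push to which its cell input is wired. Distinct pushes have distinct stamps, and so do distinct pops.

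Let step $n\le N$ be the $i$th push, with $h=1$, or the $i$th pop, with $h=2$. Let $j$ be its stamp, and fix $k\le j$. In $V_k$ the $b$ output of $\mathsf G_j$ is false, so $\mathsf B_n$ does not fire. Since $\mathsf C_n$ fires, some $s_h$ output becomes true before it does.

An earliest such output belongs to an $\mathsf R_h$ gate. The $d_h$ input of that gate is wired to $\mathsf G_k$, and its $w_h$ input is wired to one of $\mathsf A_1,\dots,\mathsf A_n$.

As $k$ ranges over $1,\dots,j$, we obtain $j$ distinct $\mathsf R_h$ gates. But $\mathsf A_1,\dots,\mathsf A_n$ have exactly $i$ outputs of type $w_h$. Therefore $j\le i$. Since stamps are distinct, induction on $i$ gives $j=i$.

So the $i$th pop is wired to the $i$th push, which occurs earlier and has the same letter. This gives the required run. It is determined by the wiring, so the runs for different $N$ are compatible. ∎

Conversely, a finite or infinite run defines a *canonical network* as follows.

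1. For each step $n$, take gates $\mathsf A_n,\mathsf B_n,\mathsf C_n$ of its instruction, and connect the spine. Add the $u$ wire from $\mathsf A_n$ to $\mathsf B_n$ and the $a$ wire from $\mathsf B_n$ to $\mathsf C_n$. Wire the $\mathsf B_n$ according to the run, and wire their $z$ inputs to distinct $z$ sources.
2. Take a clock with one gate per push. Wire the $b$ output of $\mathsf G_i$ to the $i$th push.
3. For the $i$th push ($h=1$) and the $i$th pop ($h=2$), take a gate $\mathsf R_{h,i}$. Feed it with the $d_h$ output of $\mathsf G_i$ and the $w_h$ output of that step.
4. For each $h$ and $n$, take a gate $\mathsf S_{h,n}$. Its first input is fed by the first output of $\mathsf S_{h,n-1}$, or for $n=1$ by the source $s_h$, if there is one. Its second input is fed by the $\mathsf R_h$ gate of step $n$, if there is one. Its second output feeds $\mathsf C_n$ if $h=h(t_n)$.

Wires of types $x,o,y$ will be added as needed. In a valuation, call a vertex *true* if the $x$ input of the step that created it is true.

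**Lemma 8 (runs give networks).** In every valuation of the canonical network:

* **(i)** If all $z$ sources are true, then all outputs of all $\mathsf C_n$ are true.
* **(ii)** If there are true sources $s_1$ and $s_2$, and the run emits a set of true vertices, then some $y$ output is true.

*Proof.* Let $k$ be least such that the outputs $p,b$ of $\mathsf G_k$ are not both true, with $k=\infty$ if there is no such gate. If $k<\infty$, the input of $\mathsf G_k$ is true, so its outputs $d_1,d_2,y$ are true.

(i) We use induction on $n$. By the induction hypothesis, the outputs of $\mathsf A_1,\dots,\mathsf A_n$ are true. An induction on $m\le n$ shows that $\mathsf B_m$ has a true premise whenever the first $m$ steps contain fewer than $k$ pushes.

Let $h=h(t_n)$. Let $i$ count the pushes among the first $n$ steps if $h=1$, and the pops if $h=2$.

Suppose $i<k$. Then $\mathsf B_n$ has a true premise. For $h=1$ this was just shown. For $h=2$, its cell input comes from the $i$th push, whose premise is true. So the $a$ input of $\mathsf C_n$ is true.

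Suppose $i\ge k$. Then $\mathsf R_{h,k}$ has a true premise, and the chain of $\mathsf S_h$ gates makes the $s_h$ input of $\mathsf C_n$ true. In both cases the premise of $\mathsf C_n$ is true.

(ii) If $k<\infty$, the $y$ output of $\mathsf G_k$ is true. Otherwise all $b$ outputs are true. The $\mathsf S$ chains make the $s$ input of every $\mathsf C_n$ true, so all outputs on the spine are true. By induction along the run, every output carrying a label of true vertices is true. This includes the $y$ output of the given emission. ∎

## 5. The reductions

**Proposition 9.** Let $M$ have no *new* instruction.

* **(a)** If some run has an accepting step, then $\mathrm{Halt}(M)$ has a finite tautological linking. Otherwise, in every network, each $o$ sink is false in some valuation.
* **(b)** If some run has infinitely many accepting steps, then $\mathrm{Rec}(M)$ has a tautological linking as in Proposition 6. Otherwise, every network has a valuation with only finitely many true $o$ sinks.

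*Proof.* For the positive statements use the canonical network and Lemma 8(i), leaving all unused gates unwired. In (a), stop at an accepting step and wire its $o$ output to the sink. In (b), list the $o$ outputs as $o_0,o_1,\dots$ and wire $o_n$ to $(n,2n)$.

Conversely, a sink that is true in every $V_k$ is wired to an accepting $\mathsf C_N$ that fires in every $V_k$. If every $V_k$ has infinitely many true $o$ sinks, then the spine has infinitely many accepting gates and fires entirely in every $V_k$. In each case Lemma 7 supplies the corresponding run. ∎

**Proof of Theorem 2.** It is $\Sigma^1_1$-hard to decide whether a nondeterministic Turing machine has a computation that accepts infinitely often [5]. Indeed, a Turing machine can guess a branch of a given computable tree and accept after verifying each node.

Let $M$ be the simulating machine. By Propositions 9(b), 6 and 5(b), $\mathrm{Rec}(M)$ is valid for the consistent exponential exactly when such a computation exists. The upper bound is Lemma 4. ∎

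For $\Sigma^1_2$-hardness we use the labels. Identify vertices with finite binary strings by a computable bijection. Let $(K_\alpha)_{\alpha\in2^\omega}$ be closed subsets of $2^\omega$ that are uniformly $\Pi^0_1$ in $\alpha$. A *cover* of $K_\alpha$ is a finite set of strings containing a prefix of every point of $K_\alpha$. By compactness, the covers can be enumerated from $\alpha$.

Let $M_K$ simulate a Turing machine that runs forever, guesses $\alpha$ bit by bit, and emits exactly the covers of $K_\alpha$. Make all states of $M_K$ accepting. Every infinite run of $M_K$ creates every vertex.

**Proposition 10.** If some $K_\alpha$ contains only eventually zero sequences, then $\mathrm{Cov}(M_K)$ has a tautological linking computable from $\alpha$. If every $K_\alpha$ is uncountable, it has no tautological linking.

*Proof.* In the first case, take the canonical network of the run for $\alpha$. Wire its $o$ outputs bijectively to the $o$ sinks, and its $y$ outputs injectively to the $y$ sinks.

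Every binary string is uniquely $\tau0^j$, where $\tau$ is empty or ends in $1$. Index the outer copies of $!?x$ by these strings $\tau$. Wire the $x$ input of vertex $\tau0^j$ to the $j$th source in copy $\tau$.

Consider any valuation. Lemma 8(i) makes $!z\multimap\,!o$ true. Suppose $s_1\otimes s_2\otimes\,!?x$ is true. Then for every $\tau$ some vertex $\tau0^j$ is true, so every point of $K_\alpha$ has a true prefix. By compactness there is a cover consisting of true vertices. The run emits it, so $?y$ is true by Lemma 8(ii). The linking is therefore tautological.

In the second case, suppose there is a tautological linking. Every $V_k$ makes $!z$ true, and hence makes all $o$ sinks true. By Lemma 7, the $\mathsf B_n$ are wired according to an infinite run, which guesses some $\alpha$.

Let $D_i$ be the set of vertices whose $x$ input is wired into outer copy $i$ of $!?x$. An infinite set of strings consists of prefixes of at most one infinite sequence. Since $K_\alpha$ is uncountable, we can choose $\beta\in K_\alpha$ such that no infinite $D_i$ consists entirely of prefixes of $\beta$.

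Let $X$ contain the sources $s_1,s_2$ and all $x$ sources except those wired to prefixes of $\beta$. Every outer copy $i$ has a source in $X$. This is clear if $D_i$ is finite, and follows from the choice of $\beta$ otherwise. So $V(X,\infty)$ makes $s_1\otimes s_2\otimes\,!?x$ true.

In this valuation, each step that creates a prefix of $\beta$ has false $x$ and $z$ inputs. By induction along the run, every output whose label contains a prefix of $\beta$ is false. Every emitted set contains such a prefix, so no emission makes a $y$ output true. Neither does any $\mathsf G$ gate. Hence $?y$ is false, a contradiction. ∎

**Proof of Theorem 1.** Let $L\subseteq\omega$ be $\Sigma^1_2$. By the normal form theorem [14, Chapter 16], there are trees $T_{n,\alpha}\subseteq\omega^{<\omega}$, uniformly computable from $n$ and $\alpha$, such that

$$n\in L\iff \text{for some }\alpha\in2^\omega,\ T_{n,\alpha}\text{ is well-founded}.$$

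Let $K_{n,\alpha}$ be the set of $\beta\in2^\omega$ such that, for every prefix of $\beta$ of the form $0^{m_1}1\cdots0^{m_l}1$ with $l\ge1$,

$$(\lfloor m_1/2\rfloor,\dots,\lfloor m_l/2\rfloor)\in T_{n,\alpha}.$$

These sets are uniformly $\Pi^0_1$. If $T_{n,\alpha}$ is well-founded, every point of $K_{n,\alpha}$ is eventually zero. If it has an infinite branch, the free choice of the parities of the $m_i$ makes $K_{n,\alpha}$ uncountable.

Let $M_n$ be the machine $M_K$ for the family $(K_{n,\alpha})_\alpha$. By Propositions 10 and 5, $\mathrm{Cov}(M_n)$ is valid exactly when $n\in L$. The upper bound is Lemma 4.

For tensorial logic, recursively replace $v^\perp$ by $\neg v$, $A ⅋ B$ by $\neg(\neg A\otimes\neg B)$, and $?A$ by $\neg!\neg A$. This only inserts shifts into the unfolding. It does not change the tautological linkings, so by Proposition 5 it does not change validity. ∎

## 6. Computability logic

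We recall the setting of [6, 7], keeping our notation for the connectives. Either player may move at any time, P must follow an algorithm, and variables range over *static* games. The multiplicatives and parallel recurrence are played in parallel and are won according to their Boolean reading.

In a branching $!$, O may split any current thread $\theta$ into two threads $\theta0,\theta1$ with a common past. P must win along every infinite binary string. In the countable version he must win only along strings with finitely many $1$s. In the dual $?$, P does the splitting. This is the definition in [7, §2]; for its equivalence with the simplified definitions, see [8, 17].

A formula is *uniformly valid* if one algorithm wins it under every interpretation. It is *multiformly valid* if every interpretation has a winning algorithm. Japaridze's theorem [9] says that CL15 proves exactly the uniformly valid formulas in the language of Theorem 3(a).

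We use three basic facts about static games [6].

* Copycat between a game and its dual wins at least one of them, even with delays.
* It makes no difference whether O moves only when permitted, provided permission is granted infinitely often, or may make finitely many moves at every step.
* A game is static if all moves are legal and the winner depends only on the two sequences of moves made by the respective players. This is immediate from the definition.

**Proof of Theorem 3.** We use the following formulas.

* For (a), use $\mathrm{Halt}(M)$, with $M$ simulating a deterministic Turing machine. Positive instances are those that accept, which is undecidable.
* For (b), use $\mathrm{Cov}(M_n)$, with computable trees that do not depend on $\alpha$. Positive instances are the well-founded trees, a $\Pi^1_1$-complete set.
* For (c), use $\mathrm{Rec}(M)$, with $M$ simulating a deterministic Turing machine. Positive instances are those that accept infinitely often, a $\Pi^0_2$-complete set.

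*Positive instances are uniformly valid.* With parallel recurrence, any recursively enumerable tautological linking gives a winning algorithm: enumerate the links and dovetail copycat along them. Proposition 10 with $\alpha=0^\omega$ therefore handles (b).

In a branching $?$, P can split off the threads $1^i0$, never split them again, and use them as independent copies. So Proposition 9(a) handles (a).

For (c), P plays copycat along the computable canonical network of the run. By Lemma 8(i), either he wins the dual of one of the hypotheses, or he loses at all the negative leaves $o_0,o_1,\dots$ that are its $o$ outputs.

To handle $!?o$, we reassign resources when threads split, as in Japaridze's treatment of "long production" [7]. P assigns to each current outer thread a private output $o_n$ and an inner copy of $o$ in which he has not yet moved. He plays copycat between them. When O splits $\theta$, thread $\theta0$ keeps its assignment and thread $\theta1$ receives a fresh one. Along a string with finitely many $1$s, the assignment is eventually constant. So if P loses at every $o_n$, he wins every relevant thread.

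*Negative instances are not uniformly valid.* Make all atomic moves legal and fix an algorithm for P. We may assume that it makes no illegal move. O plays infinitely many previously unused moves at every leaf. In the branching cases he does this at every step, in every current thread. In case (c) he also splits the outer $!$ into the threads $1^i0$.

Identify threads that are never separated, and in case (c) keep only those relevant to winning. Distinct leaves then receive distinct sequences of O's moves. Wire two dual leaves if each player's sequence at one equals the other player's sequence at the other. This is a partial matching, so it defines a network, possibly uncountable in case (a).

By Proposition 9 or 10, some valuation makes the right-hand side false. Choose atomic winning conditions, depending only on the two sequences of moves, so that P loses at every false input and every true output. These demands could conflict only along a wire, where the definition of a valuation excludes a conflict. Under this static interpretation P loses.

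*In (b) and (c), negative instances are not multiformly valid either.* Treat the countably many algorithms in turn. Each play has only countably many relevant leaves. As in Lemma 4, O tags his $n$th move at each leaf with $\gamma(n)$, where $\gamma$ is carried by no atomic play decided earlier. The demands of different stages then concern different atomic plays. So a single interpretation defeats every algorithm.

*The upper bound in (b).* Suppose an algorithm wins a formula uniformly. Let O make one move at each leaf, naming that leaf, on a computable schedule. The resulting play is computable. Link two dual leaves if P's first move at each names the other. This linking is recursively enumerable.

Consider winning conditions that depend only on the first move, if any, of each player. They can be prescribed independently at all leaves, except that linked leaves have opposite winners. Hence the linking is tautological.

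Together with the positive direction, this shows that a formula is uniformly valid exactly when it has a recursively enumerable tautological linking. That condition is an existential number quantifier followed by a $\Pi^1_1$ statement, so it is $\Pi^1_1$. ∎

## 7. What remains open

Theorems 1 and 3(b) determine the exact complexity for independent copies. Theorems 2 and 3(c) rule out effective axiomatizations for the consistent exponential and for countable branching recurrence, but do not determine their exact complexity. In particular, we do not know whether validity with Blass's consistent exponential is $\Sigma^1_2$-hard.
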